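# Two-Time Correlation Functions in Open Bose–Hubbard Chains: An Exponentially Convergent Closure for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We close the hierarchy for two-time correlation functions of an open Bose–Hubbard chain with a proven error bound. At fixed $UN$, the Green and spectral functions of $N$ atoms equal an explicit linear combination of those of at most $K$ atoms, up to an error exponentially small in $K$. If the mean-field solutions leave the chain, the bound is uniform in $N$, in the initial state and in both times. Loss at one end site suffices, at any value of $UN$. For Markovian loss, the condition is also necessary. The method needs no regression theorem and extends to strongly coupled leads.

## I. Introduction

An electron beam can remove atoms from a single well of an optical lattice that holds hundreds of atoms per site [1]. The coherence and the linear response of the remaining gas are described by two-time correlation functions. At such fillings, these can be computed directly only for very few wells.

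Denis and Wimberger [2] derived a hierarchy for these functions from the quantum regression theorem. They closed it at mean-field level and one order beyond, following the Bogoliubov back-reaction method [3]. Their closures carry no error estimate, and they left strong coupling to leads open. Related approaches use higher cumulants [4], large coordination numbers [5] or phase-space sampling [6]. Raising the order of a truncation need not help, since truncated hierarchies can become unstable [7].

Rigorous $1/N$ expansions to all orders are known for closed systems that start near a condensate [8–10], with Borel summability for coherent states [8]. Their constants grow with time. For Lindblad equations, recent bounds control the leading order [11]. Time-uniform or slowly growing errors have been obtained at Hartree and Bogoliubov order [12], and at leading semiclassical order under non-degenerate noise [13]. We know of no earlier closure for two-time functions that provably converges uniformly in the atom number, the initial state and time.

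Here we construct one. We solve the same problem with few atoms and a rescaled interaction, and apply Richardson extrapolation in the inverse atom number. The proof uses several known ideas: counting contractions in the Heisenberg picture [14], iterating short-time expansions with growing orders [15], and bounding the condensate depletion [16] by exponential moments [17]. Polynomial approximation in $1/N$ plays a similar role in random-matrix theory [18]. The new steps are the control of the whole late-time evolution by a single expansion and the resulting convergence of the extrapolation.

Section II defines the model, and Section III gives the scheme and the main result. Section IV treats the mean-field dynamics and examples. Section V completes the proof, Section VI shows that the hypothesis is sharp, and Section VII concludes.

## II. Open Finite Bose–Hubbard Chain

We consider $M$ sites with

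$$
H_{\rm BH}=-J\sum_{j=1}^{M-1}(a_{j+1}^\dagger a_j+a_j^\dagger a_{j+1})+\frac U2\sum_{j=1}^M a_j^{\dagger2}a_j^2,\qquad U=\frac gN, \tag{1}
$$

where $\hbar=1$, $J>0$ and $N$ is the initial atom number. Two environments serve as examples. The first is the local loss of Ref. [2],

$$
\partial_t\rho=-i[H_{\rm BH},\rho]+\sum_j\gamma_j\Big(a_j\rho a_j^\dagger-\tfrac12\{a_j^\dagger a_j,\rho\}\Big). \tag{2}
$$

The second consists of two semi-infinite, non-interacting leads with hopping $J$. They are attached to the ends of the chain by any hopping $0<J_c<J$.

Both cases are described by

$$
H=H_0+V,\qquad V=\frac{g}{2N}\sum_{j=1}^M a_j^{\dagger2}a_j^2, \tag{3}
$$

with an initially empty environment. Here $H_0$ is the second quantisation of a self-adjoint one-particle Hamiltonian $h$ of chain and environment. For Equation (2), $e^{-iht}$ is the unitary dilation of the damped one-particle evolution. This is the standard quantum Langevin description, whose two-time functions are exactly those of the regression theorem [19].

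With the site orbitals $e_j$, we define

$$
P_{jl}(t)=\langle e_j,e^{-iht}e_l\rangle,\qquad \kappa(t)=\max_j\sum_{l}|P_{jl}(t)|,\qquad \kappa_1=\int_0^\infty\kappa(t)\,dt, \tag{4}
$$

where $j,l$ run over the chain. Note that $|P_{jl}|\le1$ and $\kappa\le\sqrt M$. The mean-field equation is

$$
i\partial_t\psi=h\psi+g\sum_{j=1}^M|\psi_j|^2\psi_je_j,\qquad \psi(0)=\varphi,\qquad\|\varphi\|=1 . \tag{5}
$$

For local loss, its components $\psi_j$ on the chain obey the damped discrete nonlinear Schrödinger equation.

The initial state $\rho_N$ is any density matrix of $N$ atoms occupying a subspace $S\subseteq\mathbb C^M$ of chain orbitals. The choice $\dim S=1$ gives a pure condensate. The choice $S=\mathbb C^M$ allows all states, including Fock, fragmented and cat states. Our hypothesis for infinite times is the *escape condition*

$$
\kappa_1<\infty,\qquad \lim_{t\to\infty}\psi_j(t)=0\quad\text{for } j=1,\dots,M\text{ and all unit }\varphi\in S. \tag{E}
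$$

It places no stability requirement on the transient motion.

## III. Computation Scheme for Two-Time Correlation Functions

### A. Few-Atom Closure

For $k\le N$, the *$k$-atom system* has the same $h$, the interaction $U=g/k$ and the initial state $\rho_k={\rm Tr}_{N-k}\,\rho_N$. Its hierarchy terminates by itself, because only finitely many atoms can be annihilated.

Let $O,O'$ be normally ordered monomials in $b_j=a_j/\sqrt k$ and $b_j^\dagger$. We write $F_k$ for any one of

$$
\langle O(t)O'(t')\rangle_k,\qquad k\,\langle[O(t),O'(t')]\rangle_k,\qquad k\,\langle\Delta O(t)\,\Delta O'(t')\rangle_k, \tag{6}
$$

where $\Delta O=O-\langle O\rangle_k$. In the third case, we require a pure condensate and number-conserving $O,O'$.

These cases include, respectively, the Green functions $G^\lessgtr$ per atom, the spectral function $A_{jl}=\langle[a_j(t),a_l^\dagger(t')]\rangle$, and the connected density–density correlations per atom.

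For integers $m,L\ge1$ with $K=2mL\le N$, our approximation to $F_N$ is

$$
F^{(m)}=\sum_{i=0}^m w_iF_{k_i},\qquad k_i=(m+i)L,\qquad w_i=\prod_{r\ne i}\frac{k_i}{k_i-k_r}\Big(1-\frac{k_r}{N}\Big). \tag{7}
$$

This is the polynomial through the points $(1/k_i,F_{k_i})$, evaluated at $1/N$. It uses only the $K$-body reduced density matrix of the initial state. For example, $F^{(1)}=2(1-L/N)F_{2L}-(1-2L/N)F_L$.

**Main result.** *Assume (E). There is a constant $C$, depending only on $h$, $g$, $S$ and the degrees of $O,O'$, such that*

$$
\sup_{t,t'\ge0}\big|F_N-F^{(m)}\big|\le\Big(\frac CL\Big)^{m+1} \tag{8}
$$

*for all $m,L\ge1$, all $N\ge2mL$ and all $\rho_N$. For a pure condensate, there are also $N$-independent functions $f_r(t,t')$ such that, for all $n,N\ge1$,*

$$
\sup_{t,t'\ge0}\Big|F_N-\sum_{r<n}f_rN^{-r}\Big|\le\Big(\frac{Cn}{N}\Big)^n. \tag{9}
$$

*Without (E), both bounds hold for $t,t'\le T$, for every finite $T$. In our two examples, $C$ then depends only on $gT$, $JT$ and the degrees, and not on $M$.*

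For fixed $L\ge eC$, the error (8) is at most $e^{-K/2L}$. For Equation (2), accuracy $\delta$ thus requires a number of linear differential equations polynomial in $\log(1/\delta)$, whatever the values of $N$, $t$ and $t'$. Below, $C$ may change from line to line.

### B. Iterated Hierarchy

Fix $k$ and put $\varepsilon=1/k$. We call the free fields $\beta_j(s)=e^{iH_0s}b_je^{-iH_0s}$ and their adjoints *legs*. They satisfy $[\beta_j(t),\beta_l^\dagger(s)]=\varepsilon P_{jl}(t-s)$. With $W(s)=e^{iH_0s}e^{-iHs}$ and $\alpha_s(X)=W(s)^\dagger XW(s)$, the hierarchy takes the operator form

$$
\partial_s\alpha_s(X)=\alpha_s(\mathcal D_sX),\qquad \mathcal D_sX=\frac{ig}{2\varepsilon}\sum_l\big[\beta_l^{\dagger}(s)^2\beta_l(s)^2,X\big]. \tag{10}
$$

All these operators are bounded at fixed atom number. Iterating $q$ times on an interval $[t_0,t_1]$ gives

$$
\alpha_{t_1}(X)=\alpha_{t_0}\Big(\sum_{p<q}\int\mathcal D_{s_p}\!\cdots\mathcal D_{s_1}X\Big)+\int\alpha_{s_q}\big(\mathcal D_{s_q}\!\cdots\mathcal D_{s_1}X\big), \tag{11}
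$$

with integration over $t_1>s_1>s_2>\dots>t_0$.

A *monomial* is $\varepsilon^p$ times a normally ordered product of $r$ legs, and its *degree* is $r+2p$. A *symbol* is a formal linear combination of monomials with $k$-independent coefficients, where integrals over the leg times are allowed. Given $\varepsilon_0>0$, its norm $\|X\|$ is the sum and integral of the moduli of the coefficients, with $\varepsilon$ replaced by $\varepsilon_0$.

For a monomial with legs at times $\tau_i\ge s$, Wick's theorem gives two kinds of terms in Equation (10):

- A single contraction replaces leg $i$ by three legs at time $s$. The moduli of its coefficients sum to at most $|g|\kappa(\tau_i-s)$.
- A double contraction replaces a pair $i,i'$ by two legs at time $s$. The corresponding bound is $\varepsilon|g|\min\{\kappa(\tau_i-s),\kappa(\tau_{i'}-s)\}$.

Both raise the degree by two. Both preserve the charge, i.e., the number of creators minus the number of annihilators.

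Let $X$ have degree at most $d$ and legs at times in $[t_1,t]$. Suppose that $\varepsilon_0(d+2q)\le2$, and that $\mu>0$ bounds $\int_{t_0}^{\min(t_1,\tau)}\kappa(\tau-s)\,ds$ for all $\tau\in[t_0,t]$. We claim that

$$
\int\|\mathcal D_{s_q}\!\cdots\mathcal D_{s_1}X\|\le2^d\,(12|g|\mu)^q\,\|X\| . \tag{12}
$$

To see this, give each leg at a time $\tau\ge s$ the weight

$$
u(\tau,s)=1+\frac1\mu\int_{t_0}^s\kappa(\tau-s')\,ds'\in[1,2].
$$

Let $\|\cdot\|_s$ be the norm that includes the product of these weights. For a monomial $x$ with $r$ legs, the two kinds of terms give

$$
\|\mathcal D_sx\|_s\le|g|\,(8+2\varepsilon_0r)\,\varepsilon_0^p\sum_i\kappa(\tau_i-s)\prod_{i'\ne i}u(\tau_{i'},s)\le12|g|\mu\,\partial_s\|x\|_s .
$$

Hence $\int_{t_0}^{s'}\|\mathcal D_sY\|_s\,ds\le12|g|\mu\|Y\|_{s'}$ whenever the legs of $Y$ are at times $\ge s'$. Applying this to $s_q,\dots,s_1$ in turn, and using $\|X\|_{t_1}\le2^d\|X\|$, proves Equation (12). With $\mu=\kappa_1$, the bound is independent of the length of the interval.

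## IV. Mean-Field Dynamics

### A. Uniform Escape

Let $\chi(t)=\max_j|\psi_j(t)|\le1$ and $y(\tau,s)=\max_j|\langle e_j,e^{-ih(\tau-s)}\psi(s)\rangle|$. Thus $y(s,s)=\chi(s)$ and $y(\tau,0)\le\kappa(\tau)$. Duhamel's formula gives

$$
y(\tau,s)\le y(\tau,s_0)+|g|\int_{s_0}^s\kappa(\tau-s')\chi(s')^3\,ds',\qquad s_0\le s\le\tau. \tag{13}
$$

We show that (E) implies the following. For every $\sigma>0$, there is a time $T$ such that, for all unit $\varphi\in S$,

$$
y(\tau,s)\le\sigma\quad(\tau\ge s\ge T),\qquad \int_0^\infty\chi\,dt\le2\kappa_1(1+|g|T). \tag{14}
$$

We may assume $|g|\kappa_1\sigma^2\le1/2$. The function $\kappa$ is integrable and uniformly continuous, so it tends to zero. Since $\chi\to0$ as well, Equation (13) with $s_0=0$ shows that $Y(s)=\sup_{\tau\ge s}y(\tau,s)\to0$ for each $\varphi$.

Choose $s_0$ with $Y(s_0)<\sigma/2$. This inequality persists for nearby $\varphi$, because $Y(s_0)$ is continuous in $\psi(s_0)$. As long as $\chi\le\sigma$ on $[s_0,s]$, Equation (13) gives $\chi(s)\le Y(s)<\sigma$. By continuity, this holds for all $s\ge s_0$. Compactness of the unit sphere of $S$ then provides a common $T$.

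For the second bound, integrate $\chi\le\kappa+|g|\,\kappa*\chi^3$ over a finite interval and use $\chi^3\le\mathbf 1_{[0,T]}+\sigma^2\chi$.

### B. Condensate Depletion

Consider the $k$-atom state $\Phi(t)=e^{-iHt}\varphi^{\otimes k}$. Let $a_\psi$ annihilate an atom in $\psi(t)$, and let $\mathcal N_t$ count the atoms in all orthogonal orbitals. Then

$$
\langle\Phi(t),e^{\theta(t)\mathcal N_t}\Phi(t)\rangle\le e,\qquad\theta(t)=\exp\Big(-14\int_0^tv\Big),\qquad v=|g|\sum_j|\psi_j| . \tag{15}
$$

Bounds of this type appear in Ref. [17]. We give the derivation because we need the local rate $v$.

By Equation (5), only $V-g\sum_j|\psi_j|^2a_j^\dagger a_j$ changes the distribution of $\mathcal N_t$. Write $a_j=\psi_ja_\psi+c_j$. The parts of this operator that raise $\mathcal N_t$ by one and by two are

$$
R_1=g\sum_j\Big[|\psi_j|^2\psi_j\,c_j^\dagger\Big(\frac{a_\psi^\dagger a_\psi}{k}-1\Big)a_\psi+\frac{\psi_j}{k}c_j^{\dagger2}c_ja_\psi\Big],\qquad R_2=\frac g{2k}\sum_j\psi_j^2c_j^{\dagger2}a_\psi^2 .
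$$

On the subspace $\mathcal N_t=\nu$, the round bracket equals $-(\nu+1)/k$, and both operators vanish unless $\nu+1\le k$. Each therefore has norm at most $2v(\nu+1)$ there.

Let $\Phi_\nu$ be the component of $\Phi$ in this subspace, and set $z_\nu=e^{\theta(\nu+1)/2}\|\Phi_\nu\|$. Then

$$
\partial_t\sum_\nu z_\nu^2\le\dot\theta\sum_\nu(\nu+1)z_\nu^2+8v\sum_{p=1,2}\sinh\frac{p\theta}2\sum_\nu(\nu+1)z_\nu z_{\nu+p}\le(\dot\theta+14v\theta)\sum_\nu(\nu+1)z_\nu^2=0 .
$$

The second step uses $\theta\le1$ and the Cauchy–Schwarz inequality. Initially the sum equals $e$, which proves Equation (15). Under (E), Equation (14) gives $\theta(t)\ge\theta_*>0$ for all $t$ and all unit $\varphi\in S$.

### C. Illustrative Results

*Loss at an end site, or at two adjacent sites.* Here (E) holds with $S=\mathbb C^M$ for every $g$. Indeed, $\partial_t\sum_j|\psi_j|^2=-\sum_j\gamma_j|\psi_j|^2$. By LaSalle's principle, every limit set consists of solutions that vanish identically at the lossy sites. The equation of motion then forces the neighbouring amplitudes to vanish, one after another. The same argument at $g=0$ shows that $P(t)$ tends to zero, and hence decays exponentially.

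*Any environment with $|g|\kappa_1<1$.* Equation (13) gives $\limsup\chi\le|g|\kappa_1(\limsup\chi)^3$. Since $\chi\le1$, condition (E) holds with $S=\mathbb C^M$.

*Tight-binding leads.* Here $\kappa(t)=O(t^{-3/2})$, by the usual scattering theory of Jacobi matrices [20]. At energy $-J(z+z^{-1})$, the resolvent elements are real rational functions of $z$, and the spectrum is $[-2J,2J]$. On $|z|=1$, a pole can occur only at $z=\pm1$, and it requires a non-zero bounded solution $\xi$ at a band edge. Such a solution satisfies $2|\xi_j|\le|\xi_{j-1}|+|\xi_{j+1}|$. Its modulus is therefore constant, which is incompatible with $J_c<J$.

It follows that $P_{jl}(t)=\int_0^\pi e^{2iJt\cos q}\sin^2\!q\;\omega_{jl}(q)\,dq$ with smooth $\omega_{jl}$, and stationary phase gives the decay. The main result thus covers all initial states for $|g|<1/\kappa_1$. At larger $|g|$, it covers every condensate whose mean-field solution leaves the chain.

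*One lossy well.* This solvable case shows what the lowest closure misses. Substitution in the adjoint master equation verifies that

$$
a(\tau)=e^{-\gamma\tau/2}\sum_{r\ge0}\frac{z^r}{r!}a^{\dagger r}a^{r+1},\qquad z=-iU\,\frac{1-e^{-(\gamma+iU)\tau}}{\gamma+iU}.
$$

With $\Theta=g(1-e^{-\gamma\tau})/\gamma$, the spectral function is

$$
A(\tau,0)=e^{-\gamma\tau/2}(1+z)^{N-1}\big[1+(N+1)z\big]\ \xrightarrow{N\to\infty}\ (1-i\Theta)\,e^{-\gamma\tau/2-i\Theta}. \tag{16}
$$

The mean-field closure, Equation (20) of Ref. [2], gives this limit without the factor $1-i\Theta$. Its error in $A$ therefore stays of order one at large filling, because $A$ is a difference of two Green functions of order $N$. Equation (8) bounds the error of $A$ itself.

## V. Beyond Mean Field to All Orders

### A. Approximation of Heisenberg Operators

Let $O$ have degree $d_0$. We first show that there is a constant $D$ with the following property. For every integer $n\ge1$ and every $t$, there is a symbol $X$ of degree at most $Dn$, with $\|X\|\le e^{Dn}$ at $\varepsilon_0=1/(Dn)$, such that

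$$
\|(O(t)-X)\Psi\|\le Ck^{M/2}e^{-n}\qquad(k\ge Dn) \tag{17}
$$

for all normalised states $\Psi$ of $k$ atoms in $S$.

Every monomial $x$ below has the charge of $O$. A leg has norm at most one between sectors with at most $k$ atoms, and at most $d_0$ legs lead above $k$. Hence, for $\varepsilon\le\varepsilon_0$, the operator norm of $x$ on $k$ atoms is at most $C_0\|x\|$, with $C_0=(1+d_0)^{d_0/2}$. We fix $\varepsilon_0\propto1/n$ at the end of the construction.

*Late times.* Put $\Lambda=12|g|\kappa_1$ and choose $0<\eta\le1$ with $\Lambda\eta^2\le1/e$. Take $T$ from Equation (14) with $\sigma=\eta/3$. We have $O(t)=\alpha_t(X_0)$, where $X_0$ is $O$ written with legs at time $t$.

If $t>T$, apply Equation (11) on $[T,t]$ with $q=n$. By Equation (12), the retained symbol has degree at most $D_0n$ and norm at most $e^{D_0n}$, for an integer $D_0$ independent of $t$ and $n$. The remainder consists of terms $\alpha_s(x)$ with $s\ge T$. The monomials $x$ have degree $d=d_0+2n$ and total norm at most $2^{d_0}\Lambda^n$.

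On a condensate, $\|\alpha_s(x)\varphi^{\otimes k}\|=\|e^{-iH_0s}xe^{iH_0s}\Phi(s)\|$. The legs on the right belong to orbitals $e^{ih(\tau-s)}e_j$ with $\tau\ge s$. By Equation (14), their overlap with $\psi(s)$ is at most $\eta/3$.

Set $\zeta=\eta^2/8$ and split $\Phi(s)$ at $\mathcal N_s=\zeta k$. Let $k\ge d/\zeta$ and $\varepsilon\le\eta^2\varepsilon_0$. Starting from the lower part, all intermediate states have at most $2k$ atoms, of which at most $2\zeta k$ lie outside the condensate. Each leg then contributes at most

$$
\sqrt2\,\eta/3+\sqrt{2\zeta}\le\eta,
$$

so the monomial contributes at most $\eta^d\|x\|$. The upper part has norm at most $2e^{-\theta_*\zeta k/2}$ by Equation (15). The remainder $\mathcal R$ therefore obeys

$$
\|\mathcal R\varphi^{\otimes k}\|\le2^{d_0}\Lambda^n\big(\eta^{2n}+2C_0e^{-\theta_*\zeta k/2}\big)\le Ce^{-n} \tag{18}
$$

once $k/n$ exceeds a constant.

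For a general state, we use the resolution of the identity $\Psi=d_k\int d\varphi\,\langle\varphi^{\otimes k},\Psi\rangle\varphi^{\otimes k}$. Here $d\varphi$ is the uniform probability measure on the unit sphere of $S$, and $d_k\le(k+1)^{M-1}$ is the dimension of the $k$-atom space. By the Cauchy–Schwarz inequality, Equation (18) extends to $\Psi$ at the cost of a factor $\sqrt{d_k}$.

*Early times.* If $t\le T$, we start directly from $X_0$. Divide $[0,\min(t,T)]$ into $I$ equal intervals, where $I\ge12e|g|T\max_{[0,T]}\kappa$. On each of them, we may take $12|g|\mu\le1/e$.

We proceed backwards in time. Suppose that the current symbol has degree at most $D_in$ and norm at most $e^{D_in}$. Apply Equation (11) with $q=3D_in$. By Equation (12), the remainder has operator norm at most

$$
C_0(2e)^{D_in}e^{-3D_in}\le C_0e^{-n}.
$$

The retained symbol has degree at most $7D_in$ and norm at most $2(2e)^{D_in}\le e^{7D_in}$. Thus we can set $D_{i+1}=7D_i$.

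After $I$ steps we reach $\alpha_0$, which is the identity. The choice $\varepsilon_0=1/(D_In)$ satisfies the condition of Equation (12) throughout. A sufficiently large $D\ge D_I$ meets all conditions on $k$, and lowering $\varepsilon_0$ only lowers $\|X\|$. This proves Equation (17). The same construction assigns $X^\dagger$ to $O^\dagger$.

On a finite time window, only the early-time steps occur. They need neither (E) nor the factor $k^{M/2}$. In our two examples $\kappa(t)\le e^{2Jt}$, so the constants are then independent of $M$.

### B. Dependence on the Atom Number

Let $X,X'$ approximate $O(t),O'(t')$. Applying Equation (17) to ket and bra gives

$$
|\langle O(t)O'(t')\rangle_k-\langle XX'\rangle_k|\le Ck^Me^{-n}.
$$

We bring $XX'$ into normal order. Products with non-zero charge have zero expectation. For $\ell\le k$ and unit orbitals $\phi_i,\phi_i'$, the others give

$$
\Big\langle\prod_{i=1}^\ell b^\dagger(\phi_i')\prod_{i=1}^\ell b(\phi_i)\Big\rangle_k=\prod_{i=0}^{\ell-1}(1-i\varepsilon)\;\big\langle\phi_1\otimes\dots\otimes\phi_\ell,\ \rho_\ell\,\phi_1'\otimes\dots\otimes\phi_\ell'\big\rangle . \tag{19}
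$$

The matrix element has modulus at most one and *does not depend on $k$*. Since $\ell\le Dn$, the expectation $\langle XX'\rangle_k$ is one fixed polynomial in $\varepsilon$ for all $Dn\le k\le N$.

Now let $\varepsilon$ be complex, with $|\varepsilon|\le1/(Dn)$. The contractions between monomials with $r,r'\le Dn$ legs contribute at most $\sum_c\binom rc(r'|\varepsilon|)^c\le2^{Dn}$. The prefactor in Equation (19) is also at most $2^{Dn}$. The polynomial is therefore bounded by $e^{4Dn}$.

For the commutator in Equation (6), every surviving term contains a contraction, so the polynomial vanishes at $\varepsilon=0$. It also vanishes there for the connected function, because Equation (19) then factorises for a condensate. In both cases we divide by $\varepsilon$, which costs a factor $Dn$ by the maximum principle.

After enlarging $D$, we have in all three cases polynomials $p_n$, for $Dn\le N$, with

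$$
|F_k-p_n(1/k)|\le Ck^{M+1}e^{-n}\quad(Dn\le k\le N),\qquad|p_n(\varepsilon)|\le e^{Dn}\quad\Big(|\varepsilon|\le\frac1{Dn}\Big). \tag{20}
$$

On a finite time window, $k^{M+1}$ is replaced by $k$.

### C. Convergence of the Closure

The weights in Equation (7), with $1/N$ replaced by any complex $|\varepsilon|\le1/(2mL)$, satisfy

$$
\sum_i|w_i|\le\sum_{i=0}^m\frac{2^m(2m)^m}{i!\,(m-i)!}\le(8e)^m. \tag{21}
$$

We first use a fixed integer spacing $L_0\ge12De^{12D+6}$. For $K_m=2mL_0\le N$, let $q_m(\varepsilon)$ be the corresponding interpolation polynomial, and put $q_0=0$.

Take $6m\le n\le12m$. On $|\varepsilon|\le1/(mL_0)$, Cauchy's estimate shows that $p_n$ differs from its Taylor polynomial of degree $m$ by at most

$$
2e^{12Dm}(12D/L_0)^{m+1}\le e^{-6m}.
$$

Interpolation reproduces this Taylor polynomial exactly. Since $8e<e^4$, Equations (20) and (21) give

$$
|q_m(\varepsilon)-p_n(\varepsilon)|\le C(8e)^mK_m^{M+1}e^{-6m}\le Ce^{-m}\qquad(|\varepsilon|\le1/K_m). \tag{22}
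$$

For $m\ge2$, the value $n=6m$ is admissible for both $m$ and $m-1$. With $m_k=\lfloor k/2L_0\rfloor$, Equations (20) and (22) therefore imply

$$
|q_m-q_{m-1}|\le Ce^{-m}\quad(|\varepsilon|\le1/K_m),\qquad|F_k-q_{m_k}(1/k)|\le Ce^{-m_k}. \tag{23}
$$

The cases $m=1$ and $m_k=0$ follow from the trivial bound $|F_k|\le Ck$.

Let $c_{mr}$ be the coefficient of $\varepsilon^r$ in $q_m-q_{m-1}$. It vanishes for $r>m$, and $|c_{mr}|\le Ce^{-m}K_m^r$. Define $f_r=\sum_{m\le m_N}c_{mr}$. For any $n\ge1$ and $k\le N$,

$$
F_k-\sum_{r<n}\frac{f_r}{k^r}=\big[F_k-q_{m_k}(1/k)\big]+\sum_{m\le m_k}\sum_{r\ge n}\frac{c_{mr}}{k^r}-\sum_{m>m_k}\sum_{r<n}\frac{c_{mr}}{k^r}.
$$

In both double sums, $(K_m/k)^r\le(K_m/k)^n$. In the bound on the square bracket, we may insert the factor $(K_{m_k+1}/k)^n>1$. Hence

$$
\Big|F_k-\sum_{r<n}\frac{f_r}{k^r}\Big|\le Cn\Big(\frac{2L_0}k\Big)^n\sum_{m\ge1}m^{n+1}e^{-m}\le\Big(\frac{Cn}k\Big)^n. \tag{24}
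$$

For a condensate, $F_k$ is defined for all $k$. The sum defining $f_r$ can then run over all $m$, which proves Equation (9).

Finally, let $\rho_N$ and $L$ be arbitrary, and take $n=m+1$. The rule (7) is exact on the polynomial in Equation (24), so

$$
|F_N-F^{(m)}|\le\big[1+(8e)^m\big]\Big(\frac{C(m+1)}{mL}\Big)^{m+1}.
$$

Enlarging $C$ gives Equation (8) and completes the proof.

## VI. Dark Solutions

We now consider Equation (2) with $g\ne0$ and at least one lossy site $\ell$. *The closure converges uniformly in $N$, in time and over all initial states if and only if every normalised mean-field solution decays on the chain.*

For sufficiency, it remains to check that this decay implies $\kappa_1<\infty$. Otherwise, some standing wave $\sin[\pi qj/(M+1)]$ vanishes at all lossy sites. Its nodes are the multiples of a divisor $p\ge2$ of $M+1$. Take a loss-free nonlinear solution of suitable norm on the sites $1,\dots,p-1$, and continue it by odd reflection about the nodes. The result is a normalised solution that never decays, a contradiction.

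For necessity, we first show that the quantum system retains at most $n_0$ atoms, where $n_0$ depends only on $M$. Let $\Psi$ be an eigenstate of $H_{\rm BH}$ with $a_\ell\Psi=0$. Let $\mathcal I$ be the ideal of polynomials in $a_1,\dots,a_M$ that annihilate $\Psi$, and set $a_0=a_{M+1}=0$.

If an operator annihilates $\Psi$, so does its commutator with $H_{\rm BH}$. Hence $B=a_{\ell-1}+a_{\ell+1}$ lies in $\mathcal I$, and so does

$$
[B,[B,H_{\rm BH}]]=U(a_{\ell-1}^2+a_{\ell+1}^2).
$$

Together these give $a_{\ell\pm1}^2\in\mathcal I$.

A monomial in $\mathcal I$ annihilates each Fock component of $\Psi$. Its commutator with the hopping term alone therefore lies in $\mathcal I$. Suppose that $a_{j-1}^u\in\mathcal I$ and $a_j^ra_{j+1}^v\in\mathcal I$, with $r\ge1$. Taking this commutator of the latter and multiplying by $a_{j+1}$ gives

$$
a_j^{r-1}a_{j+1}^{v+1}(a_{j-1}+a_{j+1})\in\mathcal I,\qquad\text{hence}\qquad a_j^{r-1}a_{j+1}^{v+u+1}\in\mathcal I . \tag{25}
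$$

Starting from $a_j^r\in\mathcal I$, repetition yields $a_{j+1}^{r(u+1)}\in\mathcal I$. Moving outwards from $\ell$ in both directions bounds every occupation number, independently of $U$.

In sectors with more than $n_0$ atoms, $H_{\rm BH}-\frac i2\sum_j\gamma_ja_j^\dagger a_j$ thus has no real eigenvalue. These sectors empty, starting from the highest.

Now suppose that a mean-field solution has $\sum_j|\psi_j(t)|^2\to\lambda>0$. Consider the surviving fraction $F_N(t)=\sum_j\langle b_j^\dagger(t)b_j(t)\rangle_N$ of the corresponding condensate. Equation (15) at finite times and the bound $n_0$ give

$$
\lim_{t\to\infty}\lim_{N\to\infty}F_N(t)=\lambda,\qquad\lim_{N\to\infty}\lim_{t\to\infty}F_N(t)=0 . \tag{26}
$$

For $F^{(m)}$ the two limits coincide, since the weights converge and each $F_{k_i}(t)$ is monotone. Therefore

$$
\sup_{N,t}|F_N-F^{(m)}|\ge\lambda/2
$$

for every $m$ and $L$, which proves necessity.

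The three-well chain with central loss, studied in Ref. [2], has such solutions, with $\psi_1=-\psi_3$ and $\psi_2=0$. For this chain, our closure converges exponentially on every finite time window, and the restriction to finite windows cannot be removed.

## VII. Conclusions

Equation (7) closes the hierarchy for two-time functions with an error that falls exponentially in the truncation order. Under the escape condition, the bound holds for all times, atom numbers and initial states. It also yields a time-uniform $1/N$ expansion for condensates, with factorially bounded remainders. Every ingredient of the closure is a physical few-atom evolution, so none can develop the instabilities of a nonlinear truncation.

The constant obtained from our proof is very large, doubly exponential in the number $I$ of early time steps. How small $K$ can be in practice is a numerical question that we have not studied. The bounds also refer to fixed $UN$, rather than fixed $U$.

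Since only the propagator $P(t)$ enters, the method treats the discharge of a non-integrable chain into strongly coupled, initially empty leads. This settles part of the problem raised in Ref. [2]. Stationary transport between leads at finite density remains open, because the chain then never empties.
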